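\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\renewcommand{\L}{\mathbb L}
\newcommand{\g}{\mathfrak g}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ot}{\otimes}
\newcommand{\X}{\mathcal X}
\DeclareMathOperator{\aut}{aut}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\MC}{MC}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\id}{id}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}

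\begin{document}
\title{Realizing rational homotopy types by diffeomorphism groups of closed manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that every simply connected rational homotopy type of finite type is, through any prescribed degree, the universal cover of the classifying space of the diffeomorphism group of a closed manifold.
\end{abstract}

\section{Introduction}
Smooth bundles with closed fiber $M$ over simply connected bases are governed by $B\Diff_\circ(M)$, the universal cover of $B\Diff(M)$. The usual way to its rational homotopy type starts from homotopy automorphisms. These are modelled by dg Lie algebras of derivations, by work of Sullivan, Schlessinger--Stasheff and Tanr\'e \cite{Sul,SS,Tan} and, relative to a subspace, of Berglund--Saleh \cite{BS}. Surgery and concordance theory then lead to diffeomorphisms in a range of degrees (see \cite{WW,BM}). One would like to know which homotopy types can come out of this process. Our main result is that all of them do.

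The \emph{rational $n$-type} of a simply connected space is the $n$th Postnikov section of its rationalization.

\begin{thm}\label{main}
Let $Y$ be a simply connected space whose rational homotopy groups are finite dimensional, and let $n\geq2$. For every sufficiently large $N$ there is a closed, connected, orientable, smooth $N$-manifold $M$ such that $B\aut_\circ(M)$ and $B\Homeo_\circ(M)$ have the rational $n$-type of $Y$. If $N$ is even, then so does $B\Diff_\circ(M)$.
\end{thm}

Thus, in any finite range of degrees, there are no general restrictions on the rational Samelson products of $\Diff_\circ(M)$, or on the products and Massey products in $H^*(B\Diff_\circ(M);\Q)$. This is a form of Murphy's law, in the sense of Vakil \cite{Vak}, for moduli spaces of manifolds. The manifold $M$ depends on $n$, and we make no claim about its mapping class group. It is not simply connected, and Example \ref{necessary} shows that it cannot be.

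For homotopy automorphisms of simply connected spaces, and in all degrees at once, the corresponding question is Schlessinger's realization problem \cite[p.~519]{FHT}. Lupton--Smith \cite{LS} realized some families of spaces in that setting, and they and Bai--Liu--Zha \cite{BLZ} found obstructions when the fiber has finitely many non-zero homotopy groups. On the level of components, Costoya--Viruel \cite{CV} realized every finite group by self-equivalences of a rational space. For diffeomorphisms, the case where $Y$ is a point follows from the calculation of Farrell--Hsiang \cite{FH} for aspherical manifolds, and we use that case in the proof.

\subsection{Standing assumptions and notation}
\begin{itemize}
\item We fix $n$ and replace $Y$ by its rational $n$-type.
\item All algebras are over $\Q$. A cdga is a commutative dg algebra, graded cohomologically by $\Z$. Dg Lie algebras are graded homologically, and $\g\la1\ra$ consists of the elements of degree $>1$ and the cycles of degree $1$.
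\item $\Omega_\bullet$ is the simplicial cdga of polynomial forms. If $\g=\g\la1\ra$, then $\exp_\bullet(\g)=\exp Z_0(\g\ot\Omega_\bullet)$ is a connected simplicial group with $k$th homotopy group $H_k(\g)$; see \cite{Ber}. We do not distinguish a simplicial set from its realization.
\item $\aut_A(S)$ is the monoid of homotopy automorphisms of $S$ that fix $A$ pointwise, and $\map_A(S,S')$ is the space of maps that agree with the inclusion on $A$. A subscript $\circ$ selects the component of the identity or of the inclusion. The universal cover of a space $S$ is $\widetilde S$.
\end{itemize}

\subsection{Strategy for the proof}
In Section \ref{algebra} we encode the path fibration over $Y$ in a finite dimensional cdga with weights, in such a way that the derived derivations of weight zero model $Y$.

In Section \ref{relative} we realize this cdga by a highly connected space $X$, and let the fundamental group of a flat rational homology sphere $F$ act on $X$ through the weights. The action removes the unwanted derivations of low degree. It also kills the homology of $X$: the Borel construction has the rational homology of $F$. We attach a finite model of the Borel construction to a closed aspherical manifold $P\supset F$, and show that the homotopy automorphisms of the result relative to $P$ realize $Y$.

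In Section \ref{manifold} we replace the attached cells by surgeries on $P$. The resulting manifold $M$ has the fundamental group, the rational homology and the low-dimensional skeleton of $P$. Hence surgery and concordance theory contribute no more for $M$ than for $P$, which is nothing in the range considered.

\section{Modelling a Homotopy Type with Derivations of Weight Zero}\label{algebra}

\subsection{The path fibration}
Put $G=\Omega Y$, regarded as a space, and $\mathcal B=B\aut_\circ(G)$. The homotopy groups of $\mathcal B$ are rational and vanish above degree $n$. Let $\chi\colon Y\to\mathcal B$ classify the path fibration. A map $f\colon J\to Y$ from a finite simplicial complex is called an \emph{approximation} if it induces isomorphisms on $H^p(-;\Q)$ for $p\leq n$. Approximations exist because $Y$ is of finite rational type.

\begin{lemma}\label{path}
The component of $\chi$ in $\map(Y,\mathcal B)$ is equivalent to $Y$. If $f$ is an approximation, then $f^*$ maps it by a weak equivalence to the component of $\chi f$ in $\map(J,\mathcal B)$.
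\end{lemma}
\begin{proof}
The component of $\chi$ in $\map(Y,B\aut(G))$ is the classifying space of the monoid of self-equivalences of the path fibration over $Y$. That monoid is equivalent to $\Omega Y$, so the component is equivalent to $Y$. The corresponding component of $\map(Y,\mathcal B)$ covers it, and $Y$ is simply connected. The second assertion follows by obstruction theory, since $H^p(Y,J;\Q)=0$ for $p\leq n$.
\end{proof}

\subsection{Cell diagrams}
Let $\mathcal C$ be the model category of cdgas with an additional grading by $\N$, called \emph{level}, which is preserved by differentials and morphisms. A \emph{diagram on $J$} is a functor from the poset of simplices of $J$ to $\mathcal C$. For a cofibrant object, or a projectively cofibrant diagram, the derived endomorphism monoid is $\End(E)=\Hom(E,E\ot\Omega_\bullet)$; see \cite{Hin}.

\begin{dfn}
A \emph{cell diagram} on $J$ is given by a free graded commutative algebra on a finite ordered set of generators, with a differential. Each generator $e$ has a level $\lambda(e)\geq1$ and a \emph{support} $\sigma(e)$, which is a simplex of $J$. We require $de$ to be a polynomial of level $\lambda(e)$ in earlier generators with supports contained in $\sigma(e)$. The value $E(\sigma)$ of the diagram is the subalgebra on the generators with support contained in $\sigma$. We write $\Der(E)$ for the dg Lie algebra of derivations that preserve the level and every $E(\sigma)$.
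\end{dfn}

Cell diagrams are projectively cofibrant. Suppose that a simplicial map $p\colon J'\to J$ is injective on each simplex. Then $p^*E$ is a cell diagram, with one generator $(e,\tau)$ for each generator $e$ and each simplex $\tau$ with $p\tau=\sigma(e)$.

\begin{prop}\label{diagram}
Let $f\colon J\to Y$ be an approximation. There is a cell diagram $E$ on $J$ with $B\exp_\bullet(\Der(E)\la1\ra)\simeq Y$. If $p\colon J'\to J$ is as above and $fp$ is an approximation, then $\Der(E)\to\Der(p^*E)$ induces isomorphisms on $H_k$ for $k\geq1$.
\end{prop}
\begin{proof}
The minimal model of $G$ is $(\Lambda V,0)$, with $V$ finite dimensional and positively graded. Let $\Phi=\Q[x]\ot\Lambda V$ with zero differential, where $x$ has degree $0$ and level $1$, and $V^k$ has level $k$. A map $\Phi\to\Phi\ot\Omega_q$ multiplies $x$ by a constant, which is $1$ on the identity component. A map $\Lambda V\to\Lambda V\ot\Omega_q$, say $v\mapsto\sum y_i\ot\omega_i$, is obtained by setting $x=1$ in exactly one map that fixes $x$, namely $v\mapsto\sum x^{|\omega_i|}y_i\ot\omega_i$. Hence $\End_\circ(\Phi)\cong\End_\circ(\Lambda V)$. By the Sullivan--de Rham equivalence \cite{BG}, the classifying space of this monoid is $\mathcal B$. In other words, $\mathcal B$ is the universal cover of the component of $\Phi$ in the $\infty$-groupoid $\mathcal C^\simeq$ of objects of $\mathcal C$ and weak equivalences.

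The map $J\xrightarrow{\chi f}\mathcal B\to\mathcal C^\simeq$ is a homotopy coherent diagram on $J$. By \cite[Proposition 1.3.4.25]{Lur} it is represented by a strict diagram $E'$, whose values are weakly equivalent to $\Phi$. We construct a cell diagram $E$ and a weak equivalence $E\to E'$ by induction over the simplices. Let $E(\partial\sigma)$ be the algebra on the generators already chosen for the proper faces of $\sigma$. It is cofibrant, so its map to $E'(\sigma)$ factors up to homotopy through a weak equivalence $\Phi\to E'(\sigma)$. We let $E(\sigma)$ be the mapping cylinder of $E(\partial\sigma)\to\Phi$. This adjoins finitely many generators of positive level: those of $\Phi$, and a shifted copy of those of $E(\partial\sigma)$.

Now $B\End_\circ(E)$ is the universal cover of the component of $E$ in $\map(J,\mathcal C^\simeq)$, hence of the component of $\chi f$ in $\map(J,\mathcal B)$. By Lemma \ref{path} it is equivalent to $Y$, and $\End_\circ(E)\to\End_\circ(p^*E)$ is a weak equivalence.

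Finally, the $k$-fold loop space of $\End(E)$ at the identity is the space of sections of $E\ot H^*(S^k;\Q)\to E$. So $\theta\mapsto\id+\theta\ot\mathrm{vol}(\Delta^k)$ gives an isomorphism $H_k\Der(E)\cong\pi_k\End(E)$ for $k\geq1$. Therefore exponentiation $\exp_\bullet(\Der(E)\la1\ra)\to\End_\circ(E)$ is a weak equivalence. The same holds for $p^*E$, and both assertions follow.
\end{proof}

\subsection{From diagrams to weights}
We now turn a diagram into a single cdga by a Rees construction in several variables. Given $m$, a \emph{weight} is a tuple $u=(\lambda,w)$, where $\lambda\in\N$ and $w=(w_a)$ is a family of natural numbers indexed by $a\in\{1,\dots,m\}\times\{+,-\}$. A superscript $0$ denotes derivations that preserve weights.

\begin{prop}\label{core}
For some $m$ there are
\begin{itemize}
\item a finite dimensional cdga $R=\bigoplus_uR_u$, graded by weights, with $R_0=\Q$,
\item commuting involutions $\rho_1,\dots,\rho_m$ of $R$, where $\rho_j$ interchanges the weight coordinates $w_{j,+}$ and $w_{j,-}$, and
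\item a dg Lie algebra $\g=\g\la1\ra$ with a map $\g\to\Der^0(R)$ whose image commutes with all $\rho_j$,
\end{itemize}
with the following properties.
\begin{enumerate}[label=(\alph*)]
\item $B\exp_\bullet(\g)\simeq Y$.
\item If $u\neq0$ and $R_u\neq0$, then $w_{j,+}\neq w_{j,-}$ for some $j$.
\item Let $\L$ be the Quillen construction on the coalgebra dual to $R$. The induced map $\g\to\Der^0(\L)$ is an isomorphism on $H_k$ for $k\geq1$.
\end{enumerate}
\end{prop}
\begin{proof}
Choose an approximation $K_0\to Y$. Let $K_1$ have $n+2$ vertices over each vertex of $K_0$, a set of vertices being a simplex if its image is one. Number the vertices of $K_1$ from $1$ to $m$. Let $K$ have the vertices $(j,\pm)$, a set being a simplex if the projection $p\colon K\to K_1$ maps it injectively onto a simplex. The preimage of a closed simplex of $K_0$ is a simplex in $K_1$, and a sphere of dimension at least $n+1$ in $K$. By the Leray spectral sequence, $K_1\to Y$ and $K\to Y$ are approximations.

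Let $E_1$ be the cell diagram on $K_1$ given by Proposition \ref{diagram}. Put $\g=\Der(E_1)\la1\ra$ and $E=p^*E_1$. Then (a) holds.

Let $\widehat R$ be the free graded commutative algebra on the generators $e$ of $E$ and on generators $t_a$ of degree $0$, one for each vertex $a$ of $K$. Writing $1_\sigma$ for the indicator function of $\sigma$, we assign the weights
\[
\mathrm{wt}(t_a)=(0,1_{\{a\}}),\qquad \mathrm{wt}(e)=(\lambda(e),\lambda(e)1_{\sigma(e)}).
\]
Setting all $t_a=1$ is injective on each weight space of $\widehat R$. A monomial of level $\lambda$ in the generators of $E$ has $w\leq\lambda1_\sigma$ if and only if all its factors have support in $\sigma$. Hence setting $t_a=1$ identifies $\widehat R_{\mathrm{wt}(e)}$ with the part of $E(\sigma(e))$ of level $\lambda(e)$. It follows that the differential of $E$ and the elements of $\Der(E)$ lift uniquely to derivations of weight zero that kill the $t_a$. The lifting preserves brackets. A derivation of weight zero sends $t_a$ to a multiple of $t_a$, so
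\[
\Der(E)\subset\Der^0(\widehat R),\quad\text{with equality in all non-zero degrees.}
\]
Interchanging the vertices $(j,+)$ and $(j,-)$ is an automorphism of $K$ over $K_1$. It permutes the generators of $\widehat R$, and so defines an involution $\rho_j$ that commutes with the differential and with $\g$.

Let $\mathcal W$ be the finite set of weights that are coordinatewise at most the weight of some generator of $\widehat R$. The weight spaces with $u\notin\mathcal W$ form a dg ideal, and we let $R$ be the quotient. If $u\neq0$ and $R_u\neq0$, then the support of $w$ is a non-empty simplex of $K$. This gives (b).

For (c), let $\mathcal Q(-)$ denote the bar-cobar resolution of an augmented cdga, and $R^+$ the augmentation ideal. The complex $\Der(\L)$ is the Harrison complex $\Der(\mathcal Q(R),R^+)$. A Harrison cochain of weight zero with values in $R^+$ only sees tensors whose total weight lies in $\mathcal W$, and these are the same for $R$ and $\widehat R$. We thus have a map
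\[
\Der^0(\widehat R)=\Der^0(\widehat R,R^+)\longrightarrow\Der^0(\mathcal Q(\widehat R),R^+)=\Der^0(\L).
\]
It is a quasi-isomorphism, because $\mathcal Q(\widehat R)\to\widehat R$ is a weak equivalence between cofibrant weight graded cdgas. Now (c) follows from the last assertion of Proposition \ref{diagram}.
\end{proof}

\section{Homotopy Automorphisms Relative to an Aspherical Manifold}\label{relative}
We fix the data of Proposition \ref{core}. Let $|u|$ be the sum of the coordinates of a weight $u$. Choose $c\geq2$ such that $R$ lies in degrees of absolute value at most $c-2$, and an odd integer $h$ with
\begin{equation}\label{h}
h>m,\qquad h>n,\qquad h>2c|u|\ \text{ whenever }R_u\neq0.
\end{equation}
None of these choices depends on the dimension $N$, which from now on is assumed to be sufficiently large.

\subsection{Preliminaries: Comparing monoids of automorphisms}\label{prelim}
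Let $A\subset S\subset S'$ with $S$ and $S'$ connected. In all cases below, either $A$ is non-empty, or $\pi_1S=\pi_1S'$ has trivial center. Then the relevant component of $\map_A(S,B\pi_1S')$ is contractible. So $\map_{A,\circ}(S,S')$ is a component of the space of sections, relative to $A$, of a fibration over $S$ with fiber $\widetilde S'$. If $S$ is finite, this component is nilpotent, and it is rationalized by rationalizing the fibers \cite{Mol}.

We call a map between such components \emph{good} if it induces isomorphisms on rationalized homotopy groups in degrees $\leq n+1$. To see that a map is good, it suffices to rationalize fiberwise and check that its homotopy fiber has trivial $\pi_k$ for $0\leq k\leq n+1$. The homotopy fiber will again be a space of sections. By obstruction theory, the space of sections over $(S,A)$ of a fibration with simply connected fiber $W$ has trivial $\pi_k$ if $H^i(S,A;\pi_{i+k}W)=0$ for all $i$.

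\begin{lemma}\label{compare}
Let $S$ and $A'$ be subcomplexes of $S'$, and put $A=S\cap A'$. If
\[
\map_{A,\circ}(S,S)\longrightarrow\map_{A,\circ}(S,S')\longleftarrow\map_{A',\circ}(S',S')
\]
are good maps of nilpotent spaces, then $B\aut_{A,\circ}(S)$ and $B\aut_{A',\circ}(S')$ have the same rational $n$-type.
\end{lemma}
\begin{proof}
The right-hand map is a fibration. The pullback is a monoid of self-maps of $S'$ that fix $A'$ and preserve $S$, and its two projections are homomorphisms. By the Mayer--Vietoris sequence, both are rational isomorphisms on $\pi_k$ for $1\leq k\leq n$. For $k=1$ this uses that rationalization of nilpotent groups preserves pullbacks.
\end{proof}

\subsection{Two aspherical manifolds}
Let $D_\infty^h$ be the group of isometries of $\R^h$ generated by the reflections $r_i$ and $r_i'$ in the hyperplanes $x_i=0$ and $x_i=1$. The manifold $F$ below is a Hantzsche--Wendt manifold (compare \cite{Szc}), and $P$ comes from Davis' reflection group construction \cite{Dav}.

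\begin{lemma}\label{groups}
There are closed aspherical smooth manifolds $F\subset P$, with fundamental groups $\Gamma\subset\Pi$, such that:
\begin{enumerate}[label=(\alph*)]
\item $\Gamma$ is a subgroup of finite index in $D_\infty^h$, and $F=\R^h/\Gamma$ is a rational homology sphere.
\item $P$ is orientable of dimension $N$, and $\Pi$ acts properly and cocompactly on a finite dimensional $\mathrm{CAT}(0)$ space.
\item $\Gamma\cap g\Gamma g^{-1}=1$ for all $g\in\Pi\setminus\Gamma$, and $\Pi$ has trivial center.
\end{enumerate}
\end{lemma}
\begin{proof}
In the boundary of the $N$-dimensional cross-polytope, let $O$ be the full subcomplex on $h$ pairs of antipodal vertices, which we name $r_i,r_i'$. Let $\Sigma$ be obtained by stellar subdivision of all simplices not in $O$, in order of decreasing dimension. A simplex of $\Sigma$ consists of the barycenters of a chain of simplices $\tau\notin O$ together with a common face of these that lies in $O$; either part may be empty. Thus $\Sigma$ is a polytopal flag sphere, $O$ is full in $\Sigma$, and the neighbors in $O$ of any other vertex lie in one simplex.

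The right-angled Coxeter group $W_\Sigma$ acts properly and cocompactly on its Davis complex. This is a $\mathrm{CAT}(0)$ space, and a contractible smooth $N$-manifold on which the generators act as smooth reflections \cite{Dav}. The subgroup $W_O$ is $D_\infty^h$. The abelianization of $W_\Sigma$ is the $\mathbb F_2$-vector space on the vertices of $\Sigma$. Let $\Pi$ be the preimage of the subspace of vectors
\[
\sum_{i\in\Z/h}\big(\varepsilon_ir_i+\varepsilon_{i+1}(r_i+r_i')\big),\qquad \varepsilon\in\mathbb F_2^h,\quad\sum_i\varepsilon_i=0,
\]
and put $\Gamma=\Pi\cap W_O$.

Since $h$ is odd, every such $\varepsilon\neq0$ has an index with $\varepsilon_i=0$ and $\varepsilon_{i+1}=1$. The corresponding vector involves both $r_i$ and $r_i'$. A non-trivial element of finite order in $W_\Sigma$ is conjugate to the product of the vertices of a simplex, so it does not lie in $\Pi$. The elements of $\Pi$ have even length. Hence the quotient $P$ of the Davis complex by $\Pi$ satisfies (b). By general position, the inclusion $\Gamma\subset\Pi$ is induced by an embedding $F\subset P$.

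The holonomy group of $F$ consists of all diagonal sign matrices of determinant $1$. Its invariants in the exterior algebra of $\Q^h$ lie in degrees $0$ and $h$. This proves (a).

For (c), we show that $W_O\cap gW_Og^{-1}$ is finite if $g\notin W_O$. We may assume that $g$ is shortest in its double coset. The intersection is then generated by $O\cap gOg^{-1}$ \cite[Lemma 2.25]{AB}. Distinct generators of $W_\Sigma$ are not conjugate, so each $r$ in this set commutes with $g$. The centralizer of $r$ is generated by $r$ and its neighbors. So all these $r$ are neighbors of one letter $v\notin O$ of $g$, and they generate a finite group. Finally, a central element of $\Pi$ normalizes $\Gamma$, so it lies in $\Gamma$, and then in all conjugates of $\Gamma$. It is therefore trivial.
\end{proof}

\subsection{Separating the weights}
The \emph{coarse weight} of $u=(\lambda,w)$ is $\bar u=(\bar u_0,\dots,\bar u_m)$, where $\bar u_0=\lambda$ and $\bar u_j=w_{j,+}+w_{j,-}$. Choose positive real numbers $\gamma_0,\dots,\gamma_m$, independently of $N$, such that $1,\gamma_0,\dots,\gamma_m$ are linearly independent over $\Q$ and $\gamma\cdot\bar u\leq1/6$ whenever $R_u\neq0$. Put
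\[
s(u)=2\sum_{j=0}^m\lfloor N\gamma_j\rfloor\,\bar u_j .
\]
We regrade $R$ by raising the degrees in $R_u$ by $s(u)$, a variant of the rescaling in \cite{PS}. Since $s$ is even, additive and invariant under the $\rho_j$, Proposition \ref{core} remains true. Now $R^+$ lies in an interval of degrees $[a,a']$, where $a\to\infty$ with $N$ and $a'\leq N/3+c$. So
\[
X=\MC_\bullet(\L)
\]
is a highly connected rational space with Lie model $\L$ and cohomology $H(R)$.

Say that an integer $q$ is \emph{near} the weight $u$ if $|q-s(u)|\leq c|u|$. This relation is additive in $(q,u)$. A bracket of weight $u$ in the generators of $\L$ has at most $|u|$ letters. Hence the degree of an element of weight $u$ in $\L$, in $H_*(X;\Q)$, or in the homotopy of a wedge of copies of $X$, is near $u$.

\begin{lemma}\label{separate}
Put $b=h+n+3$. The following hold for $N$ large.
\begin{enumerate}[label=(\alph*)]
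\item No integer $q'$ with $|q'-N|\leq b$ is near a weight $u'$.
\item Suppose that $R_u\neq0$, that $q$ is near $u$, that $q'$ is near $u'$, and that $|q-q'|\leq b$. Then $\bar u=\bar u'$ and $|q-q'|<h$.
\end{enumerate}
\end{lemma}
\begin{proof}
In both cases $(2N\min_j\gamma_j-2-c)|u'|\leq q'\leq N+b$. So $u'$ lies in a finite set that does not depend on $N$. On this set,
\[
N-s(u')=N(1-2\gamma\cdot\bar u')+O(1),\qquad s(u')-s(u)=2N\gamma\cdot(\bar u'-\bar u)+O(1).
\]
By linear independence, the first difference tends to $\pm\infty$, and so does the second unless $\bar u=\bar u'$. In that case $|q-q'|\leq2c|u|<h$ by \eqref{h}.
\end{proof}

\subsection{The Borel construction}
Let $\mu_j$ be the automorphism of $R$ that multiplies $R_u$ by $2^{w_{j,+}-w_{j,-}}$. Then $\rho_j\mu_j\rho_j=\mu_j^{-1}$. We let $D_\infty^h$ act on $R$ by $r_j\mapsto\rho_j$ and $r_j'\mapsto\mu_j\rho_j$ for $j\leq m$, the other generators acting trivially. In this way $\Gamma$ acts on $\L$ and on the pointed space $X$, and the action commutes with that of $\exp_\bullet(\g)$. Put
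\[
\X=\R^h\times_\Gamma X .
\]
This is a bundle over $F$, and it contains $F$ as the section of base points.

The translations in $\Gamma$ act through products of powers of the $\mu_j$, and every $\mu_j^2$ occurs. A representation of $\Gamma$ on which the translation lattice acts by a sum of non-trivial characters is \emph{acyclic}, that is, its homology and cohomology vanish. By Proposition \ref{core}(b), this applies to $\widetilde H_*(X;\Q)$. Hence
\begin{equation}\label{acyclic}
H_*(\X,F;\Q)=0.
\end{equation}

\begin{prop}\label{borel}
$B\aut_{F,\circ}(\X)$ has the rational $n$-type of $Y$.
\end{prop}
\begin{proof}
Since $F$ is aspherical, $\aut_{F,\circ}(\X)$ is equivalent to a component of the monoid of sections of $\R^h\times_\Gamma\aut_{*,\circ}(X)\to F$. There is a spectral sequence
\[
E_2^{p,q}=H^p(\Gamma;\pi_q\aut_{*,\circ}(X))\Longrightarrow\pi_{q-p}\aut_F(\X),\qquad0\leq p\leq h,
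\]
which converges in positive total degrees. The action map $\exp_\bullet(\Der(\L)\la1\ra)\to\aut_{*,\circ}(X)$ is a weak equivalence \cite[Section 3.3]{BS}, and it is equivariant for automorphisms of $\L$. So the coefficient module is $H_q\Der(\L)$, where $q\geq1$.

Let $1\leq q\leq b$. If a derivation of degree $q$ takes a generator of weight $u$ to a non-zero element of weight $u'$, then $\bar u=\bar u'$ by Lemma \ref{separate}(b). If $u\neq u'$, then $w_{j,+}-w_{j,-}$ takes different values on $u$ and $u'$ for some $j$. Therefore the part of $H_q\Der(\L)$ of non-zero weight is acyclic. By Proposition \ref{core}(c), the part of weight zero is $H_q(\g)$ with the trivial action.

Now $H^p(\Gamma;\Q)=0$ for $0<p<h$, and $H_q(\g)=\pi_{q+1}Y=0$ for $q\geq h$. So in total degrees $0\leq q-p\leq n+2$ the only non-zero terms are $E_2^{0,q}=H_q(\g)$. It follows that the homomorphism $\exp_\bullet(\g)\to\aut_{F,\circ}(\X)$ is an isomorphism on $\pi_k$ for $k\leq n$. We conclude by Proposition \ref{core}(a).
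\end{proof}

\begin{lemma}\label{finite}
Put $D=a'+h$. There is a finite complex $T$, obtained from $F$ by attaching cells of dimensions between $a$ and $D$, and a map $T\to\X$ under $F$ that is a rational equivalence on universal covers. The space $B\aut_{F,\circ}(T)$ has the rational $n$-type of $Y$.
\end{lemma}
\begin{proof}
Tensoring with the cellular chains of $\R^h$ shows that every finite dimensional $\Q\Gamma$-module has a finitely generated free resolution of length $h$. Hence $C_*(\widetilde\X,\widetilde F;\Q)$ is quasi-isomorphic to a complex $Q_*$ of finitely generated free $\Q\Gamma$-modules in degrees $a,\dots,D$.

Start with $T_{a-1}=F$. Suppose that we have $T_{k-1}\to\X$ with $C_*(\widetilde\X,\widetilde T_{k-1};\Q)\simeq Q_*/Q_{<k}$. By the rational Hurewicz theorem, $\pi_k(\X,T_{k-1})\ot\Q=H_k(Q_*/Q_{<k})$. Attach $k$-cells along elements that represent non-zero multiples of the classes of a basis of $Q_k$. The new relative chain complex is the cone of $Q_k\to Q_*/Q_{<k}$, which is equivalent to $Q_*/Q_{\leq k}$. We put $T=T_D$.

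We may treat $T\to\X$ as an inclusion. The map $\map_{F,\circ}(T,T)\to\map_{F,\circ}(T,\X)$ is a rationalization. The map $\map_{F,\circ}(\X,\X)\to\map_{F,\circ}(T,\X)$ is a weak equivalence, as $(\X,T)$ has no cohomology with rational local coefficients. Now apply Lemma \ref{compare} and Proposition \ref{borel}.
\end{proof}

\subsection{Attaching the cells to the large manifold}
Put $T'=P\cup_FT$. Its fundamental group is $\Pi$.

\begin{lemma}\label{modules}
Let $j\geq2$. The group $\pi_j(T')\ot\Q$ vanishes unless $j$ is near a weight. As a $\Q\Pi$-module, it is the sum of a module induced from $\Gamma$ and a free module. As a $\Q\Gamma$-module, it is the sum of $\pi_j(T)\ot\Q$ and a free module.
\end{lemma}
\begin{proof}
Collapsing $\widetilde P$ gives a $\Pi$-equivariant map from $\widetilde T'$ to a wedge of copies of $\widetilde T/\widetilde F\simeq_\Q X$ indexed by $\Pi/\Gamma$, and this map is a homotopy equivalence. The rational homotopy Lie algebra of the wedge is the free product of those of its summands. It is the direct sum, over the non-empty finite sets $I\subset\Pi/\Gamma$, of the spans of the brackets that involve exactly the factors in $I$. The group $\Pi$ permutes these summands.

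The summands with $|I|=1$ form the module induced from $\pi_*(\widetilde T)\ot\Q$. If $|I|\geq2$, a subgroup of finite index in the stabilizer of $I$ fixes two cosets, and is trivial by Lemma \ref{groups}(c). Since $\Pi$ is torsion free, the stabilizer is trivial. By the same lemma, $\Gamma$ acts freely on the cosets other than $\Gamma$. This gives both decompositions.
\end{proof}

\begin{prop}\label{attached}
$B\aut_{P,\circ}(T')$ has the rational $n$-type of $Y$.
\end{prop}
\begin{proof}
We have $\map_P(T',T')=\map_F(T,T')$. By Lemmas \ref{compare} and \ref{finite}, it is enough to show that $\map_{F,\circ}(T,T)\to\map_{F,\circ}(T,T')$ is good. The obstruction groups are
\[
H^i\big(T,F;\pi_j(T',T)\ot\Q\big),\qquad j=i+k+1,\quad0\leq k\leq n+1.
\]
They are built from the groups $H^p(\Gamma;\widetilde H^q(X;\Q)\ot\pi_j(T',T))$ with $p+q=i$. By Lemma \ref{modules}, the coefficient module is free over $\Q\Gamma$. Since $F$ is a closed aspherical $h$-manifold, only $p=h$ can contribute. A non-zero group thus requires $j-q=h+k+1\leq b$, with $q$ near a weight of $R$ and $j$ near a weight. Lemma \ref{separate}(b) excludes this.
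\end{proof}

\section{From Relative Homotopy Automorphisms to Diffeomorphisms}\label{manifold}

\subsection{The manifold and its homotopy automorphisms}
Since $D\leq N/3+c+h$, the number $N-2D$ tends to infinity with $N$. As $P$ is aspherical, it is a retract of $T'$, so its stable normal bundle extends over $T'$. Surgery below the middle dimension \cite[Chapter 1]{Wal} lets us attach one handle to $P\times[0,1]$ for each cell of $(T',P)$. We obtain a smooth orientable cobordism $Z$ with
\[
Z\simeq T'\ \text{ relative to }P,\qquad\partial Z=P\sqcup M .
\]
This defines $M$. The dual handles show that $M\to Z$ is $\kappa$-connected, where $\kappa=N-D$. In particular $\pi_1M=\Pi$. By \eqref{acyclic}, Lemma \ref{finite}, excision and Poincar\'e duality,
\begin{equation}\label{homology}
H_*(Z,P;\Q)=0,\qquad H_*(Z,M;\Q)=0.
\end{equation}

\begin{prop}\label{autM}
$B\aut_\circ(M)$ has the rational $n$-type of $Y$.
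\end{prop}
\begin{proof}
By Lemma \ref{compare} and Proposition \ref{attached}, it suffices to show that both maps in
\[
\map_\circ(M,M)\longrightarrow\map_\circ(M,Z)\longleftarrow\map_{P,\circ}(Z,Z)
\]
are good. Let $0\leq k\leq n+1$.

The fiber of the right-hand map is a space of sections over $(Z,\partial Z)$. Its obstruction groups are
\[
H^i(Z,\partial Z;\pi_jZ\ot\Q)\cong H_{N+1-i}(Z;\pi_jZ\ot\Q),\qquad j=i+k\geq2.
\]
They are built from the groups $H_p(\Pi;H_q(\widetilde Z;\Q)\ot\pi_jZ)$ with $p+q=N+1-i$. By Lemma \ref{modules}, the coefficient module is the sum of a module induced from $\Gamma$ and a free module. So only $p\leq h$ can contribute, and then $q+j=N+1+k-p$ is within $b$ of $N$. But $q+j$ is near a weight if the coefficients are non-zero. By Lemma \ref{separate}(a), all the groups vanish.

The homotopy fiber of the left-hand map is the space of sections over $M$ of the pullback of the fibration associated with $M\to Z$. The fibers $W$ of this fibration are $(\kappa-1)$-connected. Let $\mathcal F$ be the homotopy coherent local system on $Z$ formed by the reduced rational chain complexes of the fibers. Over $M$ the fibers are pointed by the diagonal. The Hurewicz map $W_\Q\to\Omega^\infty(H\Q\wedge W)$ is $(2\kappa-1)$-connected, so it induces an $(N-2D-1)$-connected map on spaces of sections. After fiberwise rationalization, the $k$th homotopy group of our space of sections is therefore
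\[
H^{-k}(M;\mathcal F)\cong H_{N+k}(M;\mathcal F)\cong H_{N+k}(Z;\mathcal F)\cong H_{N+k+1}(Z,M;\Q).
\]
The first isomorphism is Poincar\'e duality. The second holds because $H_j(Z,M;\mathcal F)=0$ for $j\leq2\kappa$. The third holds because $\mathcal F$ is the kernel of the augmentation $C_*(W;\Q)\to\Q$, which induces $H_*(M;\Q)\to H_*(Z;\Q)$ on homology over $Z$. The last group vanishes by \eqref{homology}.
\end{proof}

\subsection{Surgery and concordances}
Let $\mathcal A$ stand for $\Diff$ or $\Homeo$, let $\widetilde{\mathcal A}$ be the corresponding group of block automorphisms, and let $C(-)$ be the corresponding concordance space. Boundaries are kept fixed. We use the following results; \cite{WW} is a general reference.
\begin{enumerate}[label=(\Roman*)]
\item For a torsion free $\mathrm{CAT}(0)$ group $\Pi$, the assembly maps in the $K$- and $L$-theory of $\Z\Pi$ are isomorphisms \cite{BL,Weg}. In particular $\bigoplus_iH_{q-4i}(B\Pi;\Q)\cong L_q(\Z\Pi)\ot\Q$ and $\mathrm{Wh}_2(\Pi)\ot\Q=0$.
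\item Let $P$ be a closed orientable aspherical smooth manifold of dimension $N>10$, whose fundamental group has trivial center and satisfies the conclusion of (I). Then $\pi_k\Homeo(P)\ot\Q=0$ for $1\leq k\leq(N-7)/3$. If $N$ is even, the same holds for $\Diff(P)$. See \cite{FH} and \cite[Chapter 1]{LR}.
\item There is a spectral sequence $E^1_{p,q}=\pi_qC(U\times[0,1]^p)\Rightarrow\pi_{p+q+1}(\widetilde{\mathcal A}(U)/\mathcal A(U))$, natural for inclusions of codimension zero \cite[Section 2]{Hat}.
\item For a compact smooth manifold $U$, the space $C(U)$ agrees with the double loop space of the Whitehead space of $U$ in a range of degrees that tends to infinity with $\dim U$ \cite{Igu,WJR,WW}. In this range, an $r$-connected inclusion of codimension zero, $r\geq3$, induces isomorphisms on $\pi_qC$ for $q\leq r-3$.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{main}]
Assume that $N$ is even if $\mathcal A=\Diff$. In view of Proposition \ref{autM}, it remains to show that both maps $\mathcal A(M)\to\widetilde{\mathcal A}(M)\to\aut(M)$ are rational isomorphisms on $\pi_k$ for $1\leq k\leq n$.

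For $k\geq1$, the group $\pi_k(\aut(M)/\widetilde{\mathcal A}(M))$ is the structure set of $M\times D^k$ relative to the boundary. Rationally, the normal invariants of $M\times D^k$ are $\bigoplus_iH_{N+k-4i}(M;\Q)$, and the surgery obstruction is the composite
\[
\bigoplus_iH_{N+k-4i}(M;\Q)\longrightarrow\bigoplus_iH_{N+k-4i}(B\Pi;\Q)\longrightarrow L_{N+k}(\Z\Pi)\ot\Q .
\]
The first map is an isomorphism by \eqref{homology}, and the second by (I). The surgery exact sequence gives $\pi_k\widetilde{\mathcal A}(M)\ot\Q\cong\pi_k\aut(M)\ot\Q$ for all $k\geq1$.

The same argument applies to $P$, and $\aut_\circ(P)$ is contractible. Together with (II), this shows that $\pi_k(\widetilde{\mathcal A}(P)/\mathcal A(P))$ is torsion for $2\leq k\leq n+1$. It is also torsion for $k=1$. Indeed, it is then a quotient of $\pi_0C(P)$, and $\pi_0C(P)\ot\Q\cong\mathrm{Wh}_2(\Pi)\ot\Q=0$ because $\pi_2P=0$ (see \cite{Hat}).

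Let $U\subset P$ be the union of the handles of index at most $n+5$ in a handle decomposition. By general position we may perform all the surgeries away from $U$, so that $U$ also lies in $M$. The inclusion $U\subset P$ is $(n+5)$-connected. So is $U\subset M$, since $P\to Z$ and $M\to Z$ are highly connected. By (III) and (IV), both inclusions induce isomorphisms on $\pi_k(\widetilde{\mathcal A}/\mathcal A)$ for $k\leq n+1$. Hence $\pi_k(\widetilde{\mathcal A}(M)/\mathcal A(M))$ is torsion for $1\leq k\leq n+1$, which completes the proof.
\end{proof}

\section{Examples}
\begin{exmp}
Let $H$ be a graded commutative $\Q$-algebra of finite type, in non-negative degrees, with $H^0=\Q$ and $H^1=0$. Take for $Y$ the formal space with cohomology $H$. Theorem \ref{main} gives closed manifolds with $H^*(B\Diff_\circ(M);\Q)\cong H$ as algebras through any given degree. Taking $Y$ coformal, we see in the same way that every positively graded Lie algebra of finite type is, through any given degree, the Samelson Lie algebra $\pi_*\Diff_\circ(M)\ot\Q$ of a closed manifold.
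\end{exmp}

\begin{exmp}
Neither $\mathbb CP^2$ \cite{LS} nor an even-dimensional sphere \cite{BLZ} is rationally equivalent to $B\aut_\circ(X)$ for a simply connected rational space $X$ of finite type with finitely many non-zero homotopy groups. By Theorem \ref{main}, each of them agrees rationally with both $B\aut_\circ(M)$ and $B\Diff_\circ(M)$, through any given degree, for a suitable closed manifold $M$.
\end{exmp}

\begin{exmp}\label{necessary}
The manifolds in Theorem \ref{main} cannot be taken simply connected, even when $Y$ is a point and $n=4$. We show that $\pi_3\Diff(M)\ot\Q\neq0$ for every closed simply connected smooth manifold $M$ of large dimension $N$.

The normal invariants of $M\times D^4$ are rationally $\bigoplus_{i\geq0}H^{4i}(M;\Q)$. The group $L_{N+4}(\Z)\ot\Q$ vanishes unless $4$ divides $N$, and in that case $H^N(M;\Q)$ maps onto it. So some element of the structure set of $M\times D^4$ has a non-zero component in $H^0(M;\Q)$. This component measures the change of the first Pontryagin class on $\{*\}\times S^4$.

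Consider a structure that comes from $\pi_4\aut(M)$, with adjoint $\alpha\colon M\times S^4\to M$. Write $\alpha^*p_1=p_1\times1+\ell\,(1\times\iota)$, where $p_1=p_1(M)$ and $\iota$ generates $H^4(S^4;\Q)$. The component in question is proportional to $\ell$. Choose $r\geq0$ with $p_1^r\neq0$ and $p_1^{r+1}=0$. Then $0=\alpha^*p_1^{r+1}=(r+1)\ell\,p_1^r\times\iota$, so $\ell=0$.

It follows that $\pi_3\widetilde{\Diff}(M)\ot\Q\neq0$. In the concordance stable range, $\pi_3\Diff(M)\ot\Q$ maps onto this group, by the splitting theorem of Burghelea--Lashof \cite{BuL}.
\end{exmp}

\end{document}
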